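\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Te}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gt}{{\tilde\gamma}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Goldman bracket on the space of projective structures\\[3pt] in Schiffer coordinates}\\[14pt]
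{\bf Abstract}
\end{center}
Bertola, Korotkin and Norton proved that the canonical Poisson structure on the cotangent bundle of the moduli space of Riemann surfaces equals the homological one, and that it induces the Goldman bracket on the monodromies of the equation $\varphi''+(\frac12S_B+Q)\varphi=0$, where $S_B$ is the Bergman projective connection. We give a short proof by residue calculus. The surface is deformed by Schiffer variations at $3g-3$ points. The variation parameters and the values of the potential at these points are Darboux coordinates. In these coordinates the Hamiltonian vector field of a trace is read off from a scalar jump problem, and the Goldman formula follows for all pairs of loops at once. Neither Kawai's theorem nor Goldman's theorem is used.

\tableofcontents

\section{Introduction and results}

The symplectic study of the monodromy of projective structures goes back to Kawai \cite{Kawai}. Taking a Bers projective connection as the origin, he identified the canonical symplectic form on the cotangent bundle of Teichm\"uller space with the pullback of the symplectic form of the character variety. Bertola, Korotkin and Norton \cite{BKN} took the Bergman projective connection as the origin and computed the Poisson brackets of traces of monodromy matrices. The aim of this paper is a simpler proof of their theorem.

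Let $g\ge2$ and $n=3g-3$. The statements are local in the moduli, so we work over the Teichm\"uller space $\Te_g$. We need the following objects.
\begin{itemize}
\item[--] The cotangent bundle $T^*\Te_g$. Its points are pairs $(\CC,Q)$, where $\CC$ is a marked Riemann surface and $Q$ is a holomorphic quadratic differential on it. The pairing with a Beltrami differential is $\langle Q,\mu\rangle=\iint_\CC Q\mu\,dz\wedge d\bar z$. This is the normalization of \cite{BKN}, in which the differential of an entry of the period matrix is the product of two normalized Abelian differentials. We write $\theta_{can}=\sum p_j\,dq_j$, $\omega_{can}=d\theta_{can}$ and $\{p_j,q_k\}=\delta_{jk}$.

\item[--] The canonical double cover $\Ch$, defined by $v^2=Q$ when the zeros of $Q$ are simple. Its involution splits $H_1(\Ch,\R)$ into even and odd parts $H_+\oplus H_-$. The periods $\PP_s=\oint_sv$, $s\in H_-$, are the homological coordinates, and the homological bracket is $\{\PP_s,\PP_{\tilde s}\}=s\circ\tilde s$.

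\item[--] The linear equation
\begin{equation}\label{ode}
\varphi''+u\varphi=0,\qquad u=\tfrac12S_B+Q,
\end{equation}
where $S_B$ is the Bergman projective connection of the marked surface. The ratio of two independent solutions has $PSL(2,\C)$ monodromy. We denote by $M_\gamma$ the matrices of any lift of this monodromy to $SL(2,\C)$ which depends continuously on $(\CC,Q)$, locally on $T^*\Te_g$. The lift constructed in \cite{BKN} is one of these.
\end{itemize}

The first statement identifies the two Poisson structures \cite[Theorem 1.1]{BKN}.

\begin{theorem}\label{thm1}
Let $s_j,s_j^\star$, $j=1,\dots,n$, be a symplectic basis of $H_-$, with $s_j\circ s_k^\star=\delta_{jk}$. On the set where $Q$ has simple zeros,
\begin{equation}\label{hom}
\theta_{can}=\frac12\sum_{j=1}^n\big(\PP_{s_j}\,d\PP_{s_j^\star}-\PP_{s_j^\star}\,d\PP_{s_j}\big).
\end{equation}
In particular, the homological and canonical brackets coincide there.
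\end{theorem}

The second is the main theorem \cite[Theorems 1.3 and 7.4]{BKN}.

\begin{theorem}\label{thm2}
Let $\gamma,\gt$ be arbitrary closed curves in general position. At every point of $T^*\Te_g$ the canonical bracket satisfies
\begin{equation}\label{goldman}
\{\tr M_\gamma,\tr M_\gt\}=\frac12\sum_{p\in\gamma\cap\gt}(\gt\circ\gamma)_p\,\big(\tr M_{\gamma_p\gt}-\tr M_{\gamma_p\gt^{-1}}\big).
\end{equation}
Here $(\gt\circ\gamma)_p=\pm1$ is the local intersection index, and $\gamma_p\gt^{\pm1}$ is the product of the loops $\gamma$ and $\gt^{\pm1}$ based at $p$. By Theorem \ref{thm1}, the same formula holds for the homological bracket.
\end{theorem}

The right side of (\ref{goldman}) is the Goldman bracket \cite{Goldman}. The intersection index is left implicit in \cite[Theorem 1.3]{BKN}; our sign agrees with \cite[Theorem 7.3]{BKN}. The curves need not be simple, and $\CC$ may be hyperelliptic.

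The proof of (\ref{goldman}) has three steps.
\begin{enumerate}
\item We deform $\CC$ only near $n$ points $y_j$ lying off the curves, with parameters $q_j$. The symmetry of the fundamental bidifferential gives $\omega_{can}=2\pi i\sum dq_j\wedge du(y_j)$.
\item We find a vector field $\xi$ on $\CC$ with simple poles at the $y_j$ and a jump along $\gamma$ given by an entry of the monodromy matrix. The residue theorem gives $\{\tr M_\gamma,u\}=-\frac12\xi'''$.
\item The bracket with $\tr M_\gt$ is then the integral of a total derivative along $\gt$. Only the jumps at the points of $\gamma\cap\gt$ remain.
\end{enumerate}
The outside facts used are the description of the tangent and cotangent spaces of $\Te_g$, the basic properties of the fundamental bidifferential, Serre duality and, for Theorem \ref{thm1}, the Riemann bilinear relations.

\paragraph{Earlier proofs.}
The proof in \cite{BKN}, extended to potentials with simple poles in \cite{Korotkin}, starts from variational formulas in homological coordinates and computes $\{u(z),u(\zeta)\}$. It then evaluates singular double integrals over pairs of loops with at most one intersection, and reaches general loops by a generation argument on the character variety. None of these steps is needed here.

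Kawai's theorem was reproved by Loustau \cite{Loustau}, from theorems of Goldman and McMullen and analytic continuation, and by Takhtajan \cite{Takhtajan}, by a computation with Eichler cocycles on a fundamental polygon; see also \cite{Sanders}. To obtain (\ref{goldman}) from these works one needs two further results. One is a comparison of $S_B$ with a uniformizing projective connection, such as the variational formula for the determinant of the Laplacian \cite{ZT}. The other is Goldman's passage from the symplectic form to the bracket of traces \cite{Goldman}. Our argument does not use uniformizing connections, the Weil--Petersson metric or the symplectic form of the character variety. It yields Kawai's theorem, in bracket form, as a by-product (Section \ref{secKawai}).

\paragraph{Origin of the ingredients.}
Schiffer variations and their use as coordinates are classical \cite{SS,Gardiner,Wolpert}, as are formulas of the type of Lemma \ref{rauch} \cite{SS,Rauch}. Deducing that a form is closed from the symmetry of a kernel is the pattern of McMullen's reciprocity \cite{McMullen}, and the kernel $B^2$ is already central in \cite{BKN}. The differentiation of periods in Section \ref{sechom} follows \cite{DH}. The third order operator and the bilinear form of Section \ref{secproj} are classical and are used in \cite{Takhtajan}; the operator also appears in \cite{BKN}. That the Hamiltonian vector field of a trace is a twist along the loop is Goldman's idea \cite{Goldman}. For vector bundles, Tyurin parameters play a role similar to that of our coordinates \cite{Krichever,BNR}. Our contribution is to combine these ingredients as in Propositions \ref{darboux} and \ref{hamilton}.

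\section{Projective connections and projective coordinates}\label{secproj}

\paragraph{The Bergman projective connection.}
The fundamental bidifferential $B(x,y)$ is symmetric, has zero $a$-periods, is holomorphic off the diagonal, and depends holomorphically on the moduli \cite{Fay}. In a local coordinate it has the expansion
\begin{equation}\label{Bexp}
B(x,y)=\Big(\frac1{(x-y)^2}+\frac16S_B(x)+O(x-y)\Big)dx\,dy ,
\end{equation}
which defines $S_B$. The expressions of the potential $u$ in two coordinates $z$ and $w$ are related by
\begin{equation}\label{urule}
u^{(z)}(z)=u^{(w)}(w)\Big(\frac{dw}{dz}\Big)^2+\frac12\Sch(w,z),
\end{equation}
where $\Sch$ is the Schwarzian derivative. The solutions of (\ref{ode}) transform as $-\frac12$-differentials.

\paragraph{Projective coordinates.}
Fix $(\CC,Q)$. A local coordinate is called \emph{projective} if $u=0$ in it. Such coordinates are the ratios of independent solutions of (\ref{ode}), and any two of them differ by a M\"obius map.

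Let $\xi(z)\pa_z$ and $\eta(z)\pa_z$ be holomorphic vector fields written in a projective coordinate. The quadratic differential $\xi'''dz^2$ and the function
\begin{equation}\label{kappa}
\kappa(\xi,\eta)=\tfrac12(\xi'\eta'-\xi\eta''-\xi''\eta)
\end{equation}
do not depend on the choice of this coordinate. Indeed, $\xi'''$ is the derivative of the Schwarzian along the flow of $\xi$. The value of $\kappa$ at a point depends only on the $2$-jets of $\xi$ and $\eta$, and on quadratic polynomials $\kappa$ is a multiple of the Killing form of the Lie algebra of M\"obius vector fields. Differentiating (\ref{kappa}) gives
\begin{equation}\label{dkappa}
d\kappa(\xi,\eta)=-\tfrac12(\xi'''\eta+\xi\eta''')\,dz .
\end{equation}

\section{Schiffer variation}

\subsection{Local coordinates on Teichm\"uller space}\label{secschiffer}

Choose points $y_1,\dots,y_n\in\CC$ such that
\begin{equation}\label{generic}
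\text{a holomorphic quadratic differential vanishing at all the $y_j$ is zero.}
\end{equation}
They can be found in any nonempty open set, by choosing each point so as to lower by one the dimension of the space of differentials vanishing at the previous points. Let $z_j$ be local coordinates centered at $y_j$, scaled so that the discs $|z_j|\le2$ are disjoint and lie in that open set. Let $\CC^\circ$ be the complement of the discs $|z_j|<1$.

For small $q=(q_1,\dots,q_n)$, the function
\begin{equation}\label{glue}
w_j=\sqrt{z_j^2+2q_j}=z_j+\frac{q_j}{z_j}+O(q_j^2)
\end{equation}
maps a neighborhood of the circle $|z_j|=1$ conformally onto a neighborhood of the boundary of a Jordan domain $\Delta_j\ni0$. Gluing the domains $\Delta_j$ to $\CC^\circ$ by these maps gives a surface $\CC_q$, with $\CC_0=\CC$. We keep the name $y_j$ for the point $w_j=0$. The \emph{value at $y_j$} of a differential or of a projective connection means its coefficient in the coordinate $w_j$ at $w_j=0$.

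\begin{lemma}\label{coord}
The $q_j$ are local holomorphic coordinates on $\Te_g$, and
\begin{equation}\label{theta}
\theta_{can}=-2\pi i\sum_{j=1}^nQ(y_j)\,dq_j .
\end{equation}
\end{lemma}

\begin{proof}
In the Laurent series of $w_j$, replace each negative power $z_j^{-m}$ by $\bar z_j^{\,m}$. This does not change $w_j$ on the unit circle, and it extends the identity of $\CC^\circ$ to a quasiconformal map $\CC\to\CC_q$. The Beltrami coefficient of this map is holomorphic in $q$ and equals $q_j+O(q_j^2)$ on the $j$-th disc. So $q\mapsto\CC_q$ is a holomorphic map to $\Te_g$, and at $q=0$ the mean value theorem gives
\[
\langle Q,\pa_{q_j}\rangle=\iint_{|z_j|<1}Q\,dz_j\wedge d\bar z_j=-2\pi i\,Q(y_j).
\]
By (\ref{generic}), this map is a local biholomorphism. The maps (\ref{glue}) compose additively in $q_j$, so $\CC_{q+q'}$ arises from $\CC_q$, with the coordinates $w_j$, by the same construction with parameter $q'$. Hence the formula for $\langle Q,\pa_{q_j}\rangle$ holds for all small $q$.
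\end{proof}

\subsection{Variational formulas}

A dot denotes the derivative along a tangent vector to $T^*\Te_g$ at the given point $(\CC,Q)$. Differentials are differentiated at a fixed point of $\CC^\circ$, which is common to all the surfaces $\CC_q$.

Suppose that a $1$-form $\alpha=a(w_j)\,dw_j$ is holomorphic near $\overline{\Delta}_j$ and depends holomorphically on the parameters. Since $w_j=z_j$ and $\dot w_j=\dot q_j/z_j$ at $q=0$, the variation $\dot\alpha$ continues meromorphically into the $j$-th disc, with a single pole:
\begin{equation}\label{varform}
\dot\alpha=\dot a(z_j)\,dz_j+\dot q_j\,d\Big(\frac{a(z_j)}{z_j}\Big)=\Big(-\frac{\dot q_j\,\alpha(y_j)}{z_j^2}+O(1)\Big)dz_j .
\end{equation}

\begin{lemma}\label{rauch}
For $j\ne k$ we have, at $q=0$,
\[
\frac{\pa S_B(y_j)}{\pa q_k}=-6\,B(y_j,y_k)^2 .
\]
\end{lemma}

\begin{proof}
Vary only $q_k$, with $\dot q_k=1$, and fix $y$ outside the $k$-th disc. The differential $\dot B(\cdot,y)$ has zero $a$-periods. It is regular at $y$, since the polar part in (\ref{Bexp}) does not vary. By (\ref{varform}), its only pole is at $y_k$, with principal part $-B(y_k,y)z_k^{-2}dz_k$. These properties determine it:
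\[
\dot B(x,y)=-B(x,y_k)B(y_k,y).
\]
Now put $x=y=y_j$ and use (\ref{Bexp}).
\end{proof}

\section{Darboux coordinates on the space of quadratic differentials}

\subsection{Homological coordinates}\label{sechom}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose the discs away from the zeros of $Q$. Represent the cycles by fixed contours lying over $\CC^\circ$ and avoiding the branch points. Then $\dot\PP_s=\oint_s\dot v$, where $\dot v=\dot Q/(2v)$. This form is holomorphic over $\CC^\circ$: at a branch point $v$ has a double zero, and the pullback of $\dot Q$ vanishes to order at least two.

By (\ref{varform}), $\dot v$ extends to a differential of the second kind on $\Ch$, with poles only at the preimages of the $y_j$. At each of the two preimages of $y_j$, the residue of $\dot v\int v$ is $-\dot q_j\,v(y_j)^2=-\dot q_j\,Q(y_j)$.

Apply the Riemann bilinear relation to $v$ and $\dot v$ in a symplectic basis adapted to the orthogonal splitting $H_+\oplus H_-$. The periods of $v$ over $H_+$ vanish, so
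\[
\sum_{j=1}^n\big(\PP_{s_j}\dot\PP_{s_j^\star}-\PP_{s_j^\star}\dot\PP_{s_j}\big)=2\pi i\sum\res\Big(\dot v\int v\Big)=-4\pi i\sum_{j=1}^nQ(y_j)\,\dot q_j .
\]
By (\ref{theta}), this is (\ref{hom}). Taking the exterior derivative gives $\omega_{can}=\sum d\PP_{s_j}\wedge d\PP_{s_j^\star}$.
\end{proof}

\subsection{Values of the potential}

Put $u_j=u(y_j)=Q(y_j)+\frac12S_B(y_j)$. By Lemma \ref{coord}, the functions $(q_j,u_j)$ are local coordinates on $T^*\Te_g$.

\begin{proposition}\label{darboux}
At $(\CC,Q)$ we have $\omega_{can}=2\pi i\sum_jdq_j\wedge du_j$. Equivalently,
\begin{equation}\label{bracket}
\{F,G\}=\frac1{2\pi i}\sum_{j=1}^n\Big(\frac{\pa F}{\pa q_j}\frac{\pa G}{\pa u_j}-\frac{\pa F}{\pa u_j}\frac{\pa G}{\pa q_j}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{theta}), $\omega_{can}=2\pi i\sum_jdq_j\wedge dQ(y_j)$. By Lemma \ref{rauch} and the symmetry of $B$,
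\[
\sum_jdq_j\wedge dS_B(y_j)=-6\sum_{j\ne k}B(y_j,y_k)^2\,dq_j\wedge dq_k=0 .\qedhere
\]
\end{proof}

\section{Variation of the potential and of the monodromy}

Fix $(\CC,Q)$ and the curves $\gamma,\gt$. From now on the discs of Section \ref{secschiffer} are chosen disjoint from $\gamma\cup\gt$, and the coordinates $z_j$ are chosen projective for $(\CC,Q)$.

\begin{lemma}\label{varu}
The variation $\dot u$ extends to a quadratic differential on $\CC$ which is holomorphic away from the $y_j$, and
\begin{equation}\label{udot}
\dot u=\Big(-\frac{3\dot q_j}{z_j^4}+\dot u_j+O(z_j)\Big)dz_j^2\qquad\text{near }y_j .
\end{equation}
\end{lemma}

\begin{proof}
On $\CC^\circ$ the coordinate changes are fixed, so $\dot u$ is a holomorphic quadratic differential there. Differentiate (\ref{urule}) with $z=z_j$ and $w=w_j$. At the given point $w_j=z_j$ and $u^{(w_j)}\equiv0$. Therefore $\dot u=\dot u^{(w_j)}(z_j)+\frac12\dot q_j\,(1/z_j)'''$, and the first term is holomorphic in the disc with value $\dot u_j$ at the center.
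\end{proof}

Two continuous lifts of the monodromy to $SL(2,\C)$ differ by a character $\chi$ with values $\pm1$, locally constant in the parameters. Changing the lift multiplies both sides of (\ref{goldman}) by $\chi(\gamma)\chi(\gt)$. We may therefore use the lift in which the solutions of (\ref{ode}) are $-\frac12$-differentials for a fixed spin structure on $\CC^\circ$.

The column $Y=(\varphi,\varphi')^t$ satisfies $Y'=UY$ with $U=\left(\begin{smallmatrix}0&1\\-u&0\end{smallmatrix}\right)$. For a point $z$ of $\gamma$, let $M(z)$ be the matrix that transports $Y$ once around $\gamma$, starting from $z$. Then $\tr M(z)=\tr M_\gamma$ and $M'=[U,M]$. Put
\[
\lambda=-M_{12}.
\]
A change of coordinate $z\mapsto\tilde z$ multiplies $Y$ by a lower triangular matrix with diagonal $(h,h^{-1})$, where $h^2=d\tilde z/dz$. It thus multiplies $\lambda$ by $h^2$. So $\lambda\,\pa_z$ is a single-valued holomorphic vector field along $\gamma$; at a double point of $\gamma$, each branch carries its own germ. We define $\tilde M$ and $\tilde\lambda$ along $\gt$ in the same way.

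\begin{lemma}\label{varM}
\begin{itemize}
\item[(a)] The variation of $\tr M_\gamma$ equals $\oint_\gamma\lambda\,\dot u\,dz$.
\item[(b)] In projective coordinates $\lambda'''=0$.
\item[(c)] At a point $p\in\gamma\cap\gt$ we have $\kappa(\lambda,\tilde\lambda)=\frac12\big(\tr M_{\gamma_p\gt}-\tr M_{\gamma_p\gt^{-1}}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\gamma$ and the charts along it do not vary. Variation of constants and the cyclicity of the trace show that the variation of $\tr M_\gamma$ is $\oint_\gamma\tr(\dot UM)\,dz$. Since $\tr(\dot UM)=-\dot uM_{12}$, this is (a).

In a projective coordinate $u=0$. The entries of $M'=[U,M]$ then give $\lambda'''=0$ and
\[
M-\tfrac12(\tr M)\,I=\begin{pmatrix}\lambda'/2&-\lambda\\ \lambda''/2&-\lambda'/2\end{pmatrix}.
\]
Multiplying by the same expression for $\tilde M$ and taking the trace, we get $\kappa(\lambda,\tilde\lambda)=\tr M\tilde M-\frac12\tr M\tr\tilde M$. Statement (c) follows from the identity $\tr M\tr\tilde M=\tr M\tilde M+\tr M\tilde M^{-1}$ in $SL(2,\C)$.
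\end{proof}

\section{Poisson brackets of traces: the Goldman formula}

\subsection{The Hamiltonian vector field of a trace}

\begin{lemma}\label{jump}
There is a vector field $\xi$ on $\CC\setminus\gamma$ which is holomorphic except for at most simple poles at the $y_j$, continues holomorphically to $\gamma$ from each side, and satisfies
\[
\xi_{\rm left}-\xi_{\rm right}=\lambda\qquad\text{along }\gamma .
\]
\end{lemma}

\begin{proof}
Cover $\CC$ by small discs $V$, each meeting $\gamma$ in at most two arcs that cross it. To each arc assign the field equal to $\lambda$ on its left and to $0$ on its right, and let $\xi_V$ be the sum of these fields. The differences $\xi_V-\xi_{V'}$ have no jumps, so they form a holomorphic \v Cech cocycle.

Let $K$ be the canonical bundle and $D=y_1+\dots+y_n$. By Serre duality and (\ref{generic}),
\[
H^1(\CC,K^{-1}(D))\cong H^0(\CC,K^2(-D))^*=0 .
\]
Hence $\xi_V-\xi_{V'}=\eta_V-\eta_{V'}$ for some holomorphic sections $\eta_V$ of $K^{-1}(D)$. Take $\xi=\xi_V-\eta_V$.
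\end{proof}

Since $\lambda'''=0$, the quadratic differential $\xi'''dz^2$, computed in projective coordinates, has no jump. It is meromorphic on $\CC$ and holomorphic away from the $y_j$.

\begin{proposition}\label{hamilton}
At the point $(\CC,Q)$ we have $\{\tr M_\gamma,u\}=-\frac12\xi'''$ on $\CC^\circ$.
\end{proposition}

\begin{proof}
Let $a_j$ and $b_j/3$ be the coefficients of $z_j^{-1}$ and $z_j^3$ in the Laurent series of $\xi$ at $y_j$. Then
\begin{equation}\label{xi3}
\tfrac12\xi'''=-\frac{3a_j}{z_j^4}+b_j+O(z_j).
\end{equation}
Apply the residue theorem to the $1$-form $\xi\,\dot u\,dz$ on the components of $\CC\setminus\gamma$. By Lemma \ref{jump} and (\ref{udot}),
\[
\oint_\gamma\lambda\,\dot u\,dz=2\pi i\sum_j\res_{y_j}\,\xi\,\dot u\,dz=2\pi i\sum_j(a_j\dot u_j-b_j\dot q_j).
\]
By Lemma \ref{varM}(a), this says that $d\tr M_\gamma=2\pi i\sum_j(a_j\,du_j-b_j\,dq_j)$. So (\ref{bracket}) gives
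\[
\{\tr M_\gamma,\,\cdot\,\}=-X,\qquad X=\sum_j\big(a_j\,\pa_{q_j}+b_j\,\pa_{u_j}\big).
\]
Compare (\ref{udot}), written for the vector $X$, with (\ref{xi3}). The difference $Xu-\frac12\xi'''$ is a holomorphic quadratic differential that vanishes at every $y_j$. It is zero by (\ref{generic}).
\end{proof}

\subsection{The bracket of two traces}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{varM}(a) to the curve $\gt$ and the tangent vector $\{\tr M_\gamma,\cdot\}$. By Proposition \ref{hamilton}, formula (\ref{dkappa}) and the equation $\tilde\lambda'''=0$,
\[
\{\tr M_\gamma,\tr M_\gt\}=-\frac12\oint_\gt\tilde\lambda\,\xi'''\,dz=\int_{\gt\setminus\gamma}d\kappa(\xi,\tilde\lambda).
\]
The function $\kappa(\xi,\tilde\lambda)$ is single-valued along $\gt$ and smooth away from $\gamma$. The last integral is therefore the sum, over $p\in\gamma\cap\gt$, of its value just before $p$ minus its value just after $p$.

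The curve $\gt$ passes from the left of $\gamma$ to the right exactly when $(\gt\circ\gamma)_p=1$. By Lemma \ref{jump},
\[
\{\tr M_\gamma,\tr M_\gt\}=\sum_{p\in\gamma\cap\gt}(\gt\circ\gamma)_p\;\kappa(\lambda,\tilde\lambda)(p).
\]
By Lemma \ref{varM}(c), this is (\ref{goldman}). The point $(\CC,Q)$ was arbitrary, so the theorem is proved.
\end{proof}

\subsection{The Bers connection and Kawai's theorem}\label{secKawai}

Apart from its holomorphic dependence on the moduli, the only property of $S_B$ that we used is the symmetry of $\pa S_B(y_j)/\pa q_k$ in $j$ and $k$. A Bers connection has the same property, by McMullen's reciprocity \cite{McMullen}. We recall the computation.

Write $\CC=\mathbb D/\Gamma$, where $\Gamma$ is quasi-Fuchsian and $\mathbb D\subset\C$ is one of its two invariant domains. The quotient of the other domain is kept fixed as $\CC$ varies. Then $S_{Bers}=\Sch(t,\cdot)$, where $t$ is the coordinate on $\mathbb D$.

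\begin{corollary}
Formula (\ref{goldman}) remains true when $S_B$ is replaced by $S_{Bers}$ in (\ref{ode}). Moreover, $\frac12(S_B-S_{Bers})=dG$ for a holomorphic function $G$ on $\Te_g$.
\end{corollary}

\begin{proof}
Let $\mu$ be the Beltrami differential of $\pa_{q_k}$ from Lemma \ref{coord}, lifted to $\mathbb D$ and extended by zero. Let $f$ be the derivative at $\varepsilon=0$ of the normalized quasiconformal map of the plane with coefficient $\varepsilon\mu$. Off the support of $\mu$, the variation of $S_{Bers}$ is $f'''dt^2$, and the standard formula for $f$ \cite[Chapter V]{Ahlfors} gives
\[
f'''(t)=-\frac6\pi\iint_{\mathbb D}\frac{\mu(\tau)}{(\tau-t)^4}\,d^2\tau ,
\]
where $d^2\tau$ is the area element. Sum over the lifts of the $k$-th disc and apply the mean value theorem. For $j\neq k$ the result is
\[
\frac{\pa S_{Bers}(y_j)}{\pa q_k}=-6R(y_j,y_k),\qquad R(t,\tau)=\sum_{\sigma\in\Gamma}\frac{\sigma'(\tau)^2}{(\sigma\tau-t)^4}\,dt^2d\tau^2 .
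\]
The substitution $\sigma\mapsto\sigma^{-1}$ shows that $R$ is symmetric. So Proposition \ref{darboux} holds for $S_{Bers}$, and with it the proof of Theorem \ref{thm2}.

By (\ref{theta}), the $1$-form on $\Te_g$ defined by $\frac12(S_B-S_{Bers})$ is $-\pi i\sum_j(S_B-S_{Bers})(y_j)\,dq_j$. The symmetry of $B^2$ and of $R$ shows that it is closed at the arbitrary point $\CC$. It is exact because $\Te_g$ is simply connected.
\end{proof}

In \cite{BKN} the existence of $G$ is deduced by combining Theorem \ref{thm2} with \cite{Kawai}. The conjecture made there on the explicit form of $G$ was settled in \cite{EFW}.

\end{document}
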